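\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{para}[lemma]{}

\newcommand{\kh}{\Bbbk[[\hbar]]}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{\mathrm{c.p.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Polar deformations of quantum groups]
{Polar deformations of quantum groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

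\thanks{2020 \emph{MSC:} 17B37, 17B62. \emph{Keywords:} quantum groups,
twists, 2--cocycles, Lie bialgebras.}

\begin{abstract}
Garc\'ia and Gavarini proved that a QUEA can be deformed by a \emph{polar
2--cocycle}, and a QFSHA by a \emph{polar twist}, although these objects involve
negative powers of $\hbar$. They also showed that the semiclassical limit is then
deformed by a Lie 2--cocycle, respectively a Lie twist. In this paper we obtain
all these statements from one short argument, for Lie bialgebras of any dimension.

Both deformations come from the exponential of a single derivation. The identity
satisfied by the Lie twist comes from a telescoping sum, in which only first-order
terms have to be computed. Neither the Quantum Duality Principle nor the
Baker--Campbell--Hausdorff formula is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hopf algebra $H$ can be modified in two classical ways. Conjugating its coproduct
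by a \emph{twist} $\cF\in H\otimes H$ gives a new coproduct on the same algebra.
Conjugating its product, in the sense of convolution, by a \emph{2--cocycle}
$\sigma\in(H\otimes H)^*$ gives a new product on the same coalgebra. Lie bialgebras
admit two parallel operations, which change only the cobracket or only the bracket.

Quantum groups connect the two settings. They are Hopf algebras over $\kh$ of two
mutually dual kinds. Quantized universal enveloping algebras (QUEAs) reduce modulo
$\hbar$ to enveloping algebras of Lie bialgebras, and quantized formal series Hopf
algebras (QFSHAs) reduce to function algebras of formal Poisson groups.

An ordinary 2--cocycle does not change the semiclassical limit of a QUEA, nor does
an ordinary twist change that of a QFSHA. Led by the multiparameter quantum groups
of \cite{GG1}, Garc\'ia and Gavarini allowed a pole in $\hbar$, and introduced
\emph{polar 2--cocycles} $\exp_*(\hbar^{-1}\chi)$ and \emph{polar twists}
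$\exp(\hbar^{-1}\phi)$. Their main result
\cite[Theorems 3.3.5, 3.3.7, 3.4.4, 3.4.6]{GG2} says that deformation by such an
object still yields a quantum group over $\kh$. Its semiclassical limit is the old
one, deformed by the antisymmetrized leading term of $\chi$ or $\phi$.

The two cases have separate proofs in \cite{GG2}. For QUEAs, existence rests on
valuation estimates for iterated coproducts, drawn from the Quantum Duality
Principle \cite{Dr2,Ga}, and on a case-by-case analysis of cancellations. For
QFSHAs existence is quick, because conjugation by a polar twist is the exponential
of a derivation that raises the adic filtration \cite[Lemma 3.4.1]{GG2}. This
mechanism appears already in work of Enriquez and Halbout
\cite[Proposition 3.1]{EH1}. Their \emph{admissible twists}
\cite[Proposition 4.1]{EH2} include, through the Quantum Duality Principle, the
polar ones, and the effect of these twists on the cotangent Lie quasi-bialgebra is
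stated in \cite[\S1]{EH2}. Finally, the Lie-theoretic identities are obtained in
\cite{GG2} from two long second-order expansions, one of them based on the
Baker--Campbell--Hausdorff formula.

We keep the derivation of Enriquez--Halbout and Garc\'ia--Gavarini, proving what we
need about it, and we replace the rest by two observations.

The first is that the exponential of this derivation converges uniformly, and can
therefore be transposed. Its transpose is the deformed product of the dual QUEA, so
no further estimate is required on that side. The Hopf duality between the two
kinds of polar objects is noted in \cite[Proposition 4.1.2]{GG2}, but it is not
used there to prove existence.

The second is that one should antisymmetrize the twist equation \emph{before}
expanding it. This gives an exact identity, each summand of which is a product of
two factors vanishing modulo $\hbar$. Hence only first-order terms matter, and the
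symmetric part of $\phi$ never appears. The model for this step is the familiar
deduction of the Jacobi identity of a Poisson bracket from the associativity of a
star product; the link between twists and star products is due to Drinfeld
\cite{Dr1}.

The only outside results we use are linear duality and the theorems of
Poincar\'e--Birkhoff--Witt (PBW) and Milnor--Moore. We also settle a point of
convergence in the definition of a polar 2--cocycle (Remark \ref{rem:conv}).

In \S\ref{sec:prelim} we fix notation and describe the algebra in which polar
objects live. The proof occupies \S\ref{sec:polar}: Theorem \ref{thm:exist}
constructs the deformations, and Theorem \ref{thm:limit} computes their
semiclassical limits.

\section{Quantum groups and their semiclassical limits}\label{sec:prelim}

This section collects standard material. The ground field $\Bbbk$ has
characteristic zero. We write $X_{ij}$ or $X_{ijk}$ for the tensor obtained by
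placing the factors of $X$, in order, in the positions shown. The symbol
``$+\,\cp$'' adds the two cyclic permutations of three factors, or of three
arguments. We set $\nabla:=\Delta-\Delta^{\op}$.

\subsection{Lie bialgebras and their deformations}

Let $\g$ be a Lie bialgebra of any dimension, with cobracket
$\delta(x)=x_{[1]}\otimes x_{[2]}$. The bracket $[\ ,\ ]_*$ and the cobracket
$\delta_*$ of $\g^*$ are the transposes of $\delta$ and of $[\ ,\ ]$. By
$(\g^*)^{\otimes n}$ we mean $(\g^{\otimes n})^*$. Thus a tensor
$c\in(\g^*)^{\otimes2}$ is the same thing as a bilinear form $\gamma$ on $\g$. Put
\[
[[c,c]]:=[c_{12},c_{13}]+[c_{12},c_{23}]+[c_{13},c_{23}].
\]

\begin{definition}
Let $c=\gamma$ be antisymmetric. We call $c$ a \emph{twist} of $\g^*$, and $\gamma$
a \emph{2--cocycle} of $\g$, if
\begin{equation}\label{eq:lie}
\big((\delta_*\otimes\id)(c)+\cp\big)+[[c,c]]=0 .
\end{equation}
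Evaluated on $x,y,z\in\g$, this reads
$\gamma([x,y],z)+\gamma(x_{[1]},y)\,\gamma(x_{[2]},z)+\cp=0$. The deformation
$(\g^*)^c$ has the old bracket and the cobracket
\begin{equation}\label{eq:deltac}
\delta_*^{\,c}(\xi):=\delta_*(\xi)-\ad_\xi(c).
\end{equation}
The deformation $\g_\gamma$ has the old cobracket, and its bracket is the transpose
of \eqref{eq:deltac}:
\[
[x,y]_\gamma:=[x,y]+\gamma(x_{[1]},y)\,x_{[2]}-\gamma(y_{[1]},x)\,y_{[2]} .
\]
\end{definition}

\begin{remark}
The definitions in \cite[\S2.1]{GG2} only ask that the left side of \eqref{eq:lie}
be invariant. The proofs there show that it vanishes, and so will ours. Our sign
agrees with those proofs and with \cite[(2.4)]{GG2}; the opposite sign in
\cite[(2.2)]{GG2} appears to be a misprint.
\end{remark}

\subsection{Quantum groups and linear duality}

\begin{para}\textbf{QUEAs and QFSHAs.}\label{par:dual}
Consider the tensor category of modules $V[[\hbar]]$, with the $\hbar$--adic
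topology and the completed tensor product $\hot$. Consider also the tensor category
of modules $\kh^E$, with the product topology, continuous linear maps and the
completed tensor product $\tot$. Taking continuous $\kh$--linear duals is an
antiequivalence between these tensor categories \cite[Lemma 2.1]{Ga}.

A \emph{QUEA} is a Hopf algebra $U$ in the first category such that $U/\hbar U$ is
connected and cocommutative. By the Milnor--Moore theorem \cite[\S5.6]{Mo}, this
means that $U/\hbar U=U(\g)$, where $\g$ is the Lie algebra of primitive elements.
The map $\hbar^{-1}\nabla$ induces a cobracket $\delta$ on $\g$, and one says that
$U$ \emph{quantizes} this Lie bialgebra. A \emph{QFSHA} is a Hopf algebra $F$ in
the second category such that $F/\hbar F$ is the function algebra
$F[[G]]=U(\g)^*$ of a formal group. So the QFSHAs are exactly the duals of the
QUEAs.

From now on we fix a dual pair $U$ and $F=U^*$. We write $m$ for the product of
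$U$, and we set $J:=\Ker(\epsilon)\subseteq F$ and
\[
A_n:=F^{\tot n}=(U^{\hot n})^* .
\]
Each $A_n$ is a QFSHA, and its product is the convolution of functionals. The
counit axioms give
\begin{equation}\label{eq:prim}
\Delta(f)-f\otimes1-1\otimes f\in J\tot J\quad(f\in J),
\qquad\text{hence}\quad \nabla(F)\subseteq J\tot J .
\end{equation}
\end{para}

\begin{para}\textbf{Leading terms.}
Let $\ell:A_n\to(\g^{\otimes n})^*$ be reduction modulo $\hbar$, followed by
restriction to $\g^{\otimes n}\subseteq U(\g)^{\otimes n}$. Directly from the
definitions, for $f,g\in F$ we have
\begin{equation}\label{eq:ell}
\ell(f\otimes g)=\ell f\otimes\ell g,\qquad
\ell\big(\hbar^{-1}[f,g]\big)=[\ell f,\ell g]_*,\qquad
\ell(\nabla f)=\delta_*(\ell f).
\end{equation}
These formulas describe $\ell(J)=\g^*$ as the cotangent Lie bialgebra of the formal
Poisson group $G$.
\end{para}

\subsection{The adic filtration and Drinfeld's algebra}

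Let $A$ be any of the algebras $A_n$. Its unique maximal ideal is
$I:=\hbar A+\Ker(\epsilon)$, and $I^r$ will denote the \emph{closure} of the
$r$--th power of $I$. The open ideals form a base of neighbourhoods of $0$ in $A$,
because iterated coproducts in $U^{\hot n}$ are finite sums modulo each power of
$\hbar$. The quotient by an open ideal is a finite-dimensional local algebra.
Therefore
\begin{equation}\label{eq:top}
\text{every neighbourhood of $0$ in $A$ contains some $I^r$.}
\end{equation}
In particular, $\sum_r a_r$ converges whenever $a_r\in I^r$.

\begin{para}\textbf{Coordinates.}
Identify $U$ with $U(\g)[[\hbar]]$ as a module, preserving $1$. Choose an ordered
basis $(x_i)$ of $\g$. Let $t_i\in J$ be the coefficient of $x_i$ with respect to
the PBW basis $\prod_i x_i^{\alpha_i}/\alpha_i!$. Modulo $\hbar$, the ordered
monomials $t^\alpha$ are dual to this basis. An open ideal contains almost all the
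$t_i$, hence almost all the $t^\alpha$ by \eqref{eq:top}. So
$u\mapsto(\langle t^\alpha,u\rangle)_\alpha$ maps $U$ to the topologically free
module on the multi-indices. This map is bijective modulo $\hbar$, hence bijective.

Thus $U$ has a topological basis $(e_\alpha)$ dual to $(t^\alpha)$. We write
$U^\circ$ for its $\kh$--span, which is dense in $U$. On $A=A_n$ we use the
coordinates of all $n$ factors, and the tensor products of the $e_\alpha$ as dual
basis. Every element of $A$ is then uniquely a series in the terms
$\hbar^jt^\alpha$, with coefficients in $\Bbbk$. We call $j+|\alpha|$ the
\emph{degree} of such a term.
\end{para}

\begin{lemma}\label{lem:filt}
\begin{enumerate}
\item[(a)] $[A,A]\subseteq\hbar I$, and $[I^p,I^q]\subseteq\hbar I^{p+q-1}$ for
$p,q\ge1$.
\item[(b)] $I^r$ consists of the series all of whose terms have degree at least
$r$. In particular, $\ell$ vanishes on $I^{n+1}\subseteq A_n$.
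\end{enumerate}
\end{lemma}

\begin{proof}
(a) Commutators are divisible by $\hbar$ and are killed by $\epsilon$. The second
inclusion follows by the Leibniz rule and continuity.

(b) The series in question form a closed subspace $P^r\subseteq I^r$, with equality
for $r\le1$. Hence $I^r$ is the closed span of the words of length at least $r$ in
the letters $\hbar$ and $t_i$. A word containing $\hbar$ lies in $\hbar I^{r-1}$.
By (a), any other word is congruent modulo $\hbar I^{r-1}$ to an ordered monomial
of the same length. By induction $\hbar I^{r-1}=\hbar P^{r-1}\subseteq P^r$, so
$I^r=P^r$. Finally, $\ell$ kills $\hbar A_n$ and every $t^\alpha$ with
$|\alpha|>n$.
\end{proof}

\begin{para}\textbf{The algebra $A^\vee$.}\label{par:vee}
Following \cite[\S7]{Dr2}, let $A^\vee$ be the $\hbar$--adic completion of
$\bigcup_r\hbar^{-r}I^r\subseteq A[\hbar^{-1}]$. By Lemma \ref{lem:filt}(b), this
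union consists of the elements of $A[\hbar^{-1}]$ whose terms all have nonnegative
degree. So elements of $A^\vee$ are again series in the $\hbar^jt^\alpha$, now with
$j\ge-|\alpha|$. Such an element lies in $\hbar^rA^\vee$ exactly when all its terms
have degree at least $r$. Hence $A^\vee$ is torsion-free, and
\begin{equation}\label{eq:vee}
A\subseteq A^\vee,\qquad A\cap\hbar^rA^\vee=I^r .
\end{equation}
Pairing with $e_\alpha$ extracts the coefficient of $t^\alpha$. It extends to a
continuous map $A^\vee\to\hbar^{-|\alpha|}\kh$, and these maps separate the points
of $A^\vee$.

A continuous algebra morphism between two of the $A_n$ that respects the counits
preserves the ideals $I^r$, so it extends to the algebras $A_n^\vee$. This applies
to $\Delta\otimes\id$, to $\id\otimes\Delta$ and to the maps $X\mapsto X_{ij}$,
$X\mapsto X_{ijk}$. For finite-dimensional $\g$ one has
$A_n^\vee=(F^\vee)^{\hot n}$ \cite[Lemma 2.3]{Ga}, which is the notation of
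\cite{GG2}.
\end{para}

\section{Polar deformations of quantum groups}\label{sec:polar}

We now define the polar objects, construct the deformations, and compute their
semiclassical limits. Twists and 2--cocycles are treated together throughout.

\subsection{Polar twists and polar 2--cocycles}

Fix $\phi\in A_2$ with $(\epsilon\otimes\id)(\phi)=0=(\id\otimes\epsilon)(\phi)$.
When we view $\phi$ as a bilinear form on $U$ we call it $\chi$; the condition then
reads $\chi(1,u)=0=\chi(u,1)$. Since
$\phi\in J\tot J\subseteq I^2\subseteq\hbar^2A_2^\vee$, we can set
\[
\cF:=\exp(\hbar^{-1}\phi)\in1+\hbar A_2^\vee .
\]
By \S\ref{par:vee}, pairing with $\cF$ defines a $\Bbbk((\hbar))$--valued bilinear
form on $U^\circ$, namely
$\sigma=\exp_*(\hbar^{-1}\chi)=\sum_r\hbar^{-r}\chi^{*r}/r!$.

\begin{definition}[cf.\ {\cite[Definitions 3.3.3 and 3.4.3]{GG2}}]
We call $\cF$ a \emph{polar twist} of $F$ if
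\begin{equation}\label{eq:twist}
\cF_{12}\,(\Delta\otimes\id)(\cF)=\cF_{23}\,(\id\otimes\Delta)(\cF)
\qquad\text{in } A_3^\vee .
\end{equation}
We call $\sigma$ a \emph{polar 2--cocycle} of $U$ if, for all $u,v,w\in U^\circ$,
\begin{equation}\label{eq:cocycle}
\sigma(u_{(1)},v_{(1)})\,\sigma(u_{(2)}v_{(2)},w)
=\sigma(v_{(1)},w_{(1)})\,\sigma(u,v_{(2)}w_{(2)}) ,
\end{equation}
where both sides are multiplied out as series in $\hbar^{-1}\chi$.
\end{definition}

Term by term, the two sides of \eqref{eq:cocycle} are the pairings of the two sides
of \eqref{eq:twist} with $u\otimes v\otimes w$. By \S\ref{par:vee}, these pairings
converge and separate points. Hence \emph{$\sigma$ is a polar 2--cocycle if and
only if $\cF$ is a polar twist}.

\begin{remark}\label{rem:conv}
In \cite{GG2}, condition \eqref{eq:cocycle} is imposed on all of $U$, so every
polar 2--cocycle in that sense is one in ours. We restrict to $U^\circ$ because the
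series $\sigma$ need not converge everywhere, contrary to
\cite[Lemma 3.3.2(a)]{GG2}.

For instance, let $U=\Bbbk[x,y][[\hbar]]$ with $x,y$ primitive, and let
$\chi(u,v)=\partial_xu(0)\,\partial_yv(0)$. Then \eqref{eq:twist} holds, since $F$
is commutative and $\phi$ is a tensor product of two primitive elements. But for
$u=\sum_r\hbar^rx^{2r}$ and $v=\sum_r\hbar^ry^{2r}$ the series $\sigma(u,v)$ is
$\sum_r(2r)!$. This does not affect the deformed product, which we shall see
converges on the whole of $U$.
\end{remark}

\subsection{Existence of the deformations}

The usual recipes for the deformed coproduct of $F$ and the deformed product of $U$
are $\Delta^\cF(f):=\cF\,\Delta(f)\,\cF^{-1}$ and
$m_\sigma:=\sigma*m*\sigma^{-1}$. Written out, the second one is
\begin{equation}\label{eq:msigma}
m_\sigma=\sum_{r\ge0}\Big(\hbar^{-r}\sum_{p+q=r}\frac{(-1)^q}{p!\,q!}\;
\chi^{*p}*m*\chi^{*q}\Big).
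\end{equation}

\begin{theorem}\label{thm:exist}
Let $\cF$ be a polar twist of $F$, or equivalently let $\sigma$ be a polar
2--cocycle of $U$.
\begin{enumerate}
\item[(a)] $\Delta^\cF$ maps $F$ into $F\tot F$. With this coproduct, and with its
old product, unit and counit, $F$ is a QFSHA, denoted $F^\cF$.
\item[(b)] At every element of $U\hot U$, each summand in parentheses in
\eqref{eq:msigma} takes its value in $U$, and the series converges in $U$. With the
product $m_\sigma$, and with its old coproduct, unit and counit, $U$ is a QUEA,
denoted $U_\sigma$. Its dual is $F^\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\phi\in I^2$, Lemma \ref{lem:filt}(a) shows that
\begin{equation}\label{eq:D}
D:=\hbar^{-1}[\phi,-]\quad\text{is a continuous derivation of $A_2$, with}\quad
D(I^r)\subseteq I^{r+1}.
\end{equation}
By \eqref{eq:top}, the series $e^D=\sum_rD^r/r!$ converges uniformly, so it is a
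continuous algebra automorphism of $A_2$. By \eqref{eq:vee}, the same series
converges in $A_2^\vee$ to the same sum, and there it is conjugation by $\cF$.
Thus
\[
\Delta^\cF=e^D\circ\Delta:\ F\longrightarrow F\tot F
\]
is a continuous algebra morphism.

The two iterates of $\Delta^\cF$ are the conjugates of
$(\Delta\otimes\id)\Delta$ by the two sides of \eqref{eq:twist}, so they agree.
The map $\epsilon$ is still a counit, because $\epsilon\otimes\id$ and
$\id\otimes\epsilon$ kill $\phi$, and hence the image of $D$.

For the antipode, let $\pi(f):=\epsilon(f)1-f$. The $r$--th convolution power of
$\pi$ with respect to $\Delta^\cF$ has image in $I^r$. So $\sum_r\pi^{*r}$
converges uniformly, and it is a convolution inverse of $\id$. Thus $F^\cF$ is a
Hopf algebra. (Its antipode preserves $I$, so it extends to $F^\vee$, where by
uniqueness it is the usual twisted antipode.)

Now we transpose. Since $\Delta$ is the transpose of $m$, and the product of $A_2$
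is convolution, the binomial formula shows that the $r$--th summand of
\eqref{eq:msigma} is the transpose of the continuous map
\[
\tfrac1{r!}\,D^r\circ\Delta:\ F\longrightarrow I^r\subseteq A_2 .
\]
By \S\ref{par:dual}, this summand therefore maps $U\hot U$ into $U$. Given
$w\in U\hot U$ and $N\ge0$, we have $\langle I^r,w\rangle\subseteq\hbar^N\kh$ for
large $r$, by \eqref{eq:top}. For such $r$ the summand sends $w$ into $\hbar^NU$.
Hence \eqref{eq:msigma} converges at $w$, and $m_\sigma$ is the transpose of
$\Delta^\cF$.

So $U_\sigma$ is the Hopf algebra dual to $F^\cF$. It has the same coalgebra as
$U$, which is connected and cocommutative modulo $\hbar$. Therefore $U_\sigma$ is a
QUEA, and its dual $F^\cF$ is a QFSHA.
\end{proof}

\subsection{The semiclassical limit}

Put $\psi:=\phi-\phi_{21}$ and $c:=\ell(\psi)\in(\g^*)^{\otimes2}$. As a bilinear
form, $c$ is
\[
\gamma=\big(\chi-\chi_{21}\ \bmod\hbar\big)\big|_{\g\otimes\g}\,.
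\]

\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem \ref{thm:exist}, the following hold.
\begin{enumerate}
\item[(a)] $\phi=\chi$ is antisymmetric if and only if $\cF_{21}=\cF^{-1}$, that
is, $\sigma_{21}=\sigma^{-1}$.
\item[(b)] $c$ is an antisymmetric twist of $\g^*$. Equivalently, $\gamma$ is an
antisymmetric 2--cocycle of $\g$.
\item[(c)] $F^\cF$ quantizes the formal Poisson group with cotangent Lie bialgebra
$(\g^*)^c$, and $U_\sigma$ quantizes $\g_\gamma$.
\item[(d)] $\cF$ lies in $A_2$, that is, $\sigma$ is $\kh$--valued, if and only if
$\phi\in\hbar A_2$. In this case $c=0$, and the semiclassical limits are unchanged.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (d). The exponential is a bijection from $\hbar A_2^\vee$ onto
$1+\hbar A_2^\vee$, which gives (a). It restricts to a bijection from
$I=A_2\cap\hbar A_2^\vee$ onto $1+I$, which gives (d).

\smallskip
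(b) Let $L$ be the common value of the two sides of \eqref{eq:twist}, and set
\[
\Psi:=\cF-\cF_{21},\qquad T:=\cF_{12}\,(\Delta\otimes\id)(\Psi).
\]
Rotating the factors of the right side of \eqref{eq:twist} gives
$L_{312}=\cF_{12}\,(\Delta\otimes\id)(\cF_{21})$. Hence $T=L-L_{312}$, and the
cyclic sum of $T$ telescopes to zero. Exchanging the first two factors shows that
the cyclic sum of $T_{213}=\cF_{21}(\Delta^{\op}\otimes\id)(\Psi)$ is zero too.
Subtracting, we obtain the exact identity
\begin{equation}\label{eq:key}
\Big(\Psi_{12}\,(\Delta\otimes\id)(\Psi)+\cF_{21}\,(\nabla\otimes\id)(\Psi)\Big)
+\cp=0 .
\end{equation}

We read off its lowest term. Write $\cO(\hbar^r)$ for an element of
$\hbar^rA_n^\vee$. Then $\Psi=\cO(\hbar)$, and by \eqref{eq:prim}
\[
\Psi=\hbar^{-1}\psi+\cO(\hbar^2),\qquad
(\Delta\otimes\id)(\Psi)=\hbar^{-1}(\psi_{13}+\psi_{23})+\cO(\hbar^2).
\]
Also by \eqref{eq:prim}, the algebra morphisms $\Delta\otimes\id$ and
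$\Delta^{\op}\otimes\id$ agree modulo $I^2$. So they agree on $I^r$ modulo
$I^{r+1}$, and hence on $A_2^\vee$ modulo $\hbar$. In other words,
$\nabla\otimes\id$ raises the order by one. As $\cF_{21}=1+\cO(\hbar)$, identity
\eqref{eq:key} becomes
\[
\Big(\hbar^{-2}\,\psi_{12}(\psi_{13}+\psi_{23})
+\hbar^{-1}(\nabla\otimes\id)(\psi)\Big)+\cp=\cO(\hbar^3).
\]
Since $\psi$ is antisymmetric, the cyclic sum of $\psi_{12}(\psi_{13}+\psi_{23})$
is
\[
\psi_{12}(\psi_{13}+\psi_{23})-\psi_{23}(\psi_{12}+\psi_{13})
+\psi_{13}(\psi_{23}-\psi_{12})=[[\psi,\psi]] .
\]
Multiplying by $\hbar$, and using Lemma \ref{lem:filt}(a) and \eqref{eq:vee}, we
get
\[
\big((\nabla\otimes\id)(\psi)+\cp\big)+\hbar^{-1}[[\psi,\psi]]
\ \in\ A_3\cap\hbar^4A_3^\vee=I^4 .
\]
Now apply $\ell$, which kills $I^4\subseteq A_3$. By \eqref{eq:ell}, used in each
tensor factor, the result is \eqref{eq:lie}.

\smallskip
(c) The coalgebra $U$ is unchanged. So are, therefore, the space $\g$, its
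cobracket, the bracket of $\g^*$ and the map $\ell$. Let $f\in J$ and
$\xi:=\ell f$. By \eqref{eq:prim} and \eqref{eq:D},
\[
\Delta^\cF(f)=e^D\big(\Delta(f)\big)\equiv
\Delta(f)+\hbar^{-1}[\phi,\,f\otimes1+1\otimes f]\pmod{I^3}.
\]
Subtract the flipped congruence and apply $\ell$, which kills $I^3\subseteq A_2$.
By \eqref{eq:ell}, the new cobracket of $\g^*$ sends $\xi$ to
\[
\delta_*(\xi)+[c,\,\xi\otimes1+1\otimes\xi]=\delta_*(\xi)-\ad_\xi(c)
=\delta_*^{\,c}(\xi).
\]
The new bracket of $\g$ is its transpose, which is $[\ ,\ ]_\gamma$.
\end{proof}

\begin{remark}
Parts (a) and (b) of Theorem \ref{thm:exist} are Theorems 3.4.4 and 3.3.5 of
\cite{GG2}, and Theorem \ref{thm:limit} contains Theorems 3.3.7 and 3.4.6 there.
In that paper, part (c) is abbreviated as $F^\cF\cong F_\hbar[[G^c]]$ and
$U_\sigma\cong U_\hbar(\g_\gamma)$, where the symbols on the right stand for
\emph{a} quantization of $G^c$, respectively of $\g_\gamma$.
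\end{remark}

\end{document}
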